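\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem*{remarks}{Remarks}
\newcommand{\W}{\mathbb W}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\fm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}

\title{Power laws and stability of market weights under\\
rank volatility-stabilized market models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the equilibrium capital distribution curve of
volatility-stabilized markets whose growth and volatility coefficients
depend on rank. No invariant density is known for these diffusions when
the volatilities $\sigma_k$ are unequal. Assuming only bounds on the
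sizes of the coefficients, we show that the $k$th largest market weight
is asymptotically proportional to $\exp(-\sum_{j\le k}\sigma_j^2/2b_j)$,
where the $b_j$ are the tail sums of the growth coefficients. The error
bound does not depend on the number of stocks. Every Pareto exponent
occurs, and large markets undergo a phase transition at Zipf's law. When
the volatilities are comparable and the curve is summable, the ranked
weights reach equilibrium in total variation at an exponential rate that
depends neither on the number of stocks nor on the initial state.
\end{abstract}

\section{Introduction}

In the volatility-stabilized market (VSM) model of Fernholz and Karatzas
\cite{FK}, the capitalizations of $n$ stocks solve
\[
dX_i=\frac{\delta}{2}S\,dt+\sqrt{X_iS}\,dW_i,\qquad S=X_1+\cdots+X_n .
\]
Small stocks are then more volatile than large ones, as they are in real
markets. Pal \cite{Pal} identified the market weights $X_i/S$ as a
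Wright--Fisher diffusion and computed their law. He also pointed out a
shortcoming. The observed \emph{capital distribution curve}, which plots
the ranked weights against rank, is stable over decades and close to a
power law over a wide range \cite{Fernholz}. The Dirichlet equilibria of
the VSM model show no such decay.

Itkin and Larsson \cite{IL2} let both coefficients depend on rank, and
calibrated the resulting model to U.S. equity data. Once the
volatilities differ, the skew-product structure and the explicit
invariant density are lost. No formula for the curve was available in
\cite{IL2}, where it is computed by simulation.

In this article we find the curve, uniformly in the number of stocks,
and we estimate how fast it is reached. We work directly with the ranked
capitalizations.

\begin{defn}
Let $a_1,\ldots,a_n$ be real and $\sigma_1,\ldots,\sigma_n$ be positive.
Put $b_k=a_k+\cdots+a_n$, $\lambda=b_1$, $\sigma_+=\max\sigma_k$ and
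$\sigma_-=\min\sigma_k$. We always assume that
\begin{equation}\label{standing}
b_k>0\quad\text{for all }k\le n,\qquad \lambda>\sigma_+^2/2 .
\end{equation}
The \emph{rank VSM model} is the solution $X_1\ge\cdots\ge X_n\ge0$ of
\begin{equation}\label{model}
dX_k=a_kS\,dt+\sigma_k\sqrt{X_kS}\,dW_k+d\Lambda_k-d\Lambda_{k-1},
\qquad S(0)>0 .
\end{equation}
Here $\Lambda_0=\Lambda_n=0$, and each other $\Lambda_k$ is continuous,
nondecreasing, and grows only when $X_k=X_{k+1}$. The ranked market
weights are $\mu_k=X_k/S$.
\end{defn}

Under the Feller-type condition of \cite{IL2}, $\mu$ is the ranked weight
process of that paper; see its Theorem 2.5. We do not need that
condition. When all $\sigma_k=1$, the last inequality in
\eqref{standing} is the assumption $\sum_i\delta_i>1$ of \cite{Pal}.

We say that the coefficients satisfy $\mathrm H(A,\tau)$, for $A\ge1$ and
$0<\tau\le1$, if
\begin{equation}\label{H}
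\begin{gathered}
A^{-1}k^{\tau-1}\le\sigma_k^2\le Ak^{\tau-1}
\quad\text{and}\quad b_k\ge A^{-1}k^{\tau}\qquad(k\le n),\\
|a_k|\le Ak^{\tau-1}\quad(k<n),\qquad
\sigma_+^2/2+A^{-1}\le\lambda\le A .
\end{gathered}
\end{equation}
These conditions restrict only sizes: $a_k$ and $\sigma_k$ may oscillate
from one rank to the next. The value $\tau=1$ is the classical scaling
of the volatilities. The values $\tau<1$ let $\sigma_k$ decay with rank,
and $a_n=b_n$ is large in all cases. Both features appear in the
calibration of \cite{IL2}. Define
\begin{equation}\label{pk}
p_k=\exp\Biggl(-\sum_{j=1}^k\frac{\sigma_j^2}{2b_j}\Biggr).
\end{equation}

The process $\mu$ has a unique invariant law $\pi$, by
Proposition~\ref{stability} below. Our main result describes it.

\begin{prop}\label{curve}
Assume $\mathrm H(A,\tau)$. There are positive constants $C$ and $\eps$,
depending only on $A$ and $\tau$, such that for all $k\le n$,
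\begin{equation}\label{main}
\pi\biggl(\max_{k\le i,j\le n}
\Bigl|\log\frac{\mu_i}{p_i}-\log\frac{\mu_j}{p_j}\Bigr|>Ck^{-\eps}\biggr)
\le Ck^{-\eps}.
\end{equation}
\end{prop}

For example, take any $\gamma>0$, $\sigma_k^2=k^{\tau-1}$ and
$b_k=1+k^\tau/(2\gamma)$. Then $p_k\sim ck^{-\gamma}$, so every Pareto
exponent occurs for every $\tau$. The next result shows that Zipf's law,
$\gamma=1$, is critical.

\begin{prop}\label{phase}
Let $(b_k)$ and $(\sigma_k)$ be infinite sequences whose first $n$ terms
define a market satisfying $\mathrm H(A,\tau)$, for every $n$. View the
invariant laws $\pi_n$ as laws on $[0,1]^{\mathbb N}$, and let
$\pi_\infty$ be any of their weak limit points.
\begin{itemize}
\item[(a)] If $\sum_kp_k<\infty$, then $\pi_\infty$-almost surely
$\sum_k\mu_k=1$ and $\mu_k/p_k$ converges to a limit in $(0,\infty)$.
\item[(b)] If $\sum_kp_k=\infty$, then $\pi_\infty$-almost surely only
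finitely many $\mu_k$ are nonzero.
\end{itemize}
\end{prop}

Our last result concerns the approach to equilibrium, at fixed times and
at the stopping times $\varsigma_u=\inf\{t:\int_0^tS(s)\,ds=u\}$. Let
$P_t$ be the transition function of $\mu$.

\begin{prop}\label{stability}
Assume \eqref{standing}.
\begin{itemize}
\item[(a)] There is a unique invariant law $\pi$, and
$\sup_x\|P_t(x,\cdot)-\pi\|_{\mathrm{TV}}\le Ce^{-ct}$ for some $C,c>0$.
If $\mathrm H(A,1)$ holds and $\sum_{k\le n}p_k\le A$, then $C$ and $c$
depend only on $A$.
\item[(b)] There is a law $\pi^\circ$ such that, for every initial state,
\[
\|\mathrm{Law}\,\mu(\varsigma_u)-\pi^\circ\|_{\mathrm{TV}}
\le\frac{2S(0)}{\sigma_-^2u},\qquad
\mathcal W(\mathrm{Law}\,\mu(\varsigma_u),\pi^\circ)
\le2\sqrt{\frac{S(0)}{(\lambda-\sigma_+^2/2)u}} .
\]
Here $\mathcal W$ is the $1$-Wasserstein distance for the $\ell^1$ norm.
Proposition~\ref{curve} also holds with $\pi^\circ$ in place of $\pi$.
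\end{itemize}
\end{prop}

\begin{remarks}
(i) In the classical model with $n\delta$ bounded, the $b_k$ are bounded
and $p_k$ decays at least exponentially, in agreement with Pal's
observation. Power laws in \eqref{pk} come from tail sums that grow with
rank. This requires growth coefficients that are negative on average and
are offset at the bottom of the market.

(ii) The exponent $\eps$ given by our proof is very small, and we have
not tried to optimize it. We do not prove that the limit point
$\pi_\infty$ is unique. For $\tau<1$, we obtain a rate independent of
$n$ only at the stopping times, and only in the distance $\mathcal W$.
\end{remarks}

Section~\ref{sec:besq} represents the market by a system of competing
Bessel-square processes. This system is monotone and scale invariant,
and we derive from these two properties the inequalities that replace an
explicit density. Section~\ref{sec:curve} uses them to show that the net
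flow of capital through each level is small, which gives
Propositions~\ref{curve} and~\ref{phase}. Section~\ref{sec:conv} proves
Proposition~\ref{stability} by coupling.

\subsection{Notation}

Let $\W=\{z\in\mathbb R^n:z_1\ge\cdots\ge z_n\ge0\}$ and
$|z|=\sum_k|z_k|$, and put $b_{n+1}=0$. Vectors are ordered
coordinatewise, and a function on $\W$ is \emph{increasing} if it is
nondecreasing in this order. A \emph{test function} is a $C^2$ function
on $\W$ whose derivatives up to order two grow at most polynomially. We
use the operators
\[
\cL=\sum_{k=1}^n\Bigl(a_k\partial_k+\frac{\sigma_k^2}{2}z_k\partial_k^2\Bigr),
\qquad \cD=\sum_{k=1}^nz_k\partial_k .
\]
The total variation distance is normalized to be at most $1$. The
\emph{overlap} of two laws is one minus this distance.

\subsection{A brief account of related models}

\subsubsection{Equal volatilities}
When all $\sigma_k=1$, $\mu$ is the ranked version of the rank Jacobi
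process of \cite{IL1}, and $\pi$ has density proportional to
$\prod_k\mu_k^{2a_k-1}$. The curve can then be read off from the
density, and Itkin and Larsson have reported large-market limits in this
case. For $2b_k=\vartheta+(k-1)\alpha$, the density is a finite version
of the description of the Poisson--Dirichlet law
$\mathrm{PD}(\alpha,\vartheta)$ by ratios \cite{PY}. What is new in
Propositions~\ref{curve} and~\ref{phase} is the case of unequal
volatilities.

\subsubsection{Atlas-type models}
In these models the log-capitalizations are Brownian particles with
rank-dependent coefficients. Formula \eqref{pk} is the analogue of
Fernholz's approximation to their curve \cite[Chapter 5]{Fernholz}.
Chatterjee and Pal \cite{CP} proved a power law and a phase transition
for them under equal volatilities. Jourdain and Reygner \cite{JR2} allow
unequal volatilities in a mean-field limit, which describes ranks
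proportional to $n$. For the mean-field limit of the classical VSM
model, see \cite{Shk}. The convergence rates for Atlas-type models in
\cite{IPS,BB} depend on $n$.

\subsubsection{Nonlinear diffusion}
Contraction for reordered Brownian particles was used in \cite{JR1}, and
comparison theorems are developed in \cite{Sar}. Lemma~\ref{basic} is a
square-root counterpart, proved by the local time argument of Le Gall.
Inequality \eqref{BC} carries over to a Markov semigroup the argument of
B\'enilan and Crandall \cite{BC} for homogeneous evolution equations.

\section{Description of the market by competing Bessel-square processes}
\label{sec:besq}

Consider the system in $\W$
\begin{equation}\label{Z}
dZ_k=a_k\,du+\sigma_k\sqrt{Z_k}\,dB_k+dL_k-dL_{k-1},
\end{equation}
where the $L_k$ are reflection terms as in \eqref{model}. The sum
$\zeta=|Z|$ has drift $\lambda$, and
$d\langle\zeta\rangle\le\sigma_+^2\zeta\,du$.

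We use two standard facts. First, a stochastic differential equation
with bounded continuous coefficients and normal reflection in a convex
polyhedron has a weak solution \cite{Tanaka}. Second, a continuous
semimartingale $Y$ with $d\langle Y\rangle\le C|Y|\,du$ has no local time
at zero \cite[Lemma IX.3.3]{RY}.

\begin{lemma}\label{basic}
Suppose that $b_k>0$ for all $k\le n$.
\begin{itemize}
\item[(a)] For each $x\in\W$, \eqref{Z} has a pathwise unique strong
solution $Z^x$ starting from $x$. It spends zero Lebesgue time on the
boundary of $\W$.
\item[(b)] If two solutions on one filtered space satisfy
$d\langle Z_k-\tilde Z_k\rangle\le\sigma_k^2|Z_k-\tilde Z_k|\,du$ for all
$k$, then $\sum_k(Z_k-\tilde Z_k)^+$ is a supermartingale. In particular,
with a common driving noise, $E|Z^x(u)-Z^{x'}(u)|\le|x-x'|$, and
$x\le x'$ implies $Z^x\le Z^{x'}$.
\item[(c)] For $c>0$, the process $Z^x(c\,\cdot)$ has the law of
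$cZ^{x/c}$.
\end{itemize}
\end{lemma}

\begin{pf}
We begin with (b). Let $d_k=Z_k-\tilde Z_k$. These processes have no
local time at zero. By Tanaka's formula, the finite variation part of
$\sum_kd_k^+$ is
\[
\sum_{k<n}\int\bigl(1\{d_k>0\}-1\{d_{k+1}>0\}\bigr)(dL_k-d\tilde L_k).
\]
We have $d_k\le d_{k+1}$ on the support of $dL_k$, and $d_k\ge d_{k+1}$
on the support of $d\tilde L_k$. So this part is nonincreasing. The
condition in (b) holds for a common noise because
$(\sqrt z-\sqrt{z'})^2\le|z-z'|$. This also gives pathwise uniqueness.

For existence, solve \eqref{Z} weakly in $\{z_1\ge\cdots\ge z_n\}$, with
$\sqrt{Z_k}$ replaced by $(Z_k^+\wedge K)^{1/2}$. Let $\iota(u)$ be the
first index $k$ with $Z_k(u)\le0$, or $n+1$ if there is none. In Tanaka's
formula for $\sum_kZ_k^-$, the local times and stochastic integrals
vanish and the reflection terms cancel. Hence
\[
0\le\sum_kZ_k^-(u)=-\int_0^ub_{\iota(s)}\,ds .
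\]
Thus $Z$ stays in $\W$, and $Z_n>0$ at almost all times. The bounds on
the characteristics of $\zeta$ give moments of all orders and allow us to
remove $K$. The Yamada--Watanabe theorem makes the solution strong. By
the occupation formula, no time is spent on $\{z_k=z_{k+1}>0\}$. Finally,
(c) follows from uniqueness in law.
\end{pf}

Let $Q_u$ be the semigroup of $Z$, and $(\cF_u)$ the filtration of $B$.
By Lemma~\ref{basic}, $Q_u$ preserves increasing functions and does not
increase Lipschitz constants for $|\cdot|$. The central object is
\[
\xi=Z^0(1).
\]
Since $Z^0(u)$ has the law of $u\xi$, the vector $\xi$ lies in the
interior of $\W$ almost surely. Also $E|\xi|=\lambda$.

\subsection{Consequences of monotonicity and scaling}

\begin{lemma}\label{scaling}
Let $F$ be a test function. If $F$ is symmetric in its arguments, then
\begin{equation}\label{mean}
E\,\cL F(\xi)=E\,\cD F(\xi).
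\end{equation}
If $F$ is increasing, and $\partial_kF\ge\partial_{k+1}F$ on
$\{z_k=z_{k+1}\}$ for each $k<n$, then for $h>0$,
\begin{equation}\label{BC}
Q_h\cL F\le h^{-1}Q_h\cD F .
\end{equation}
\end{lemma}

\begin{pf}
Reflection contributes $\sum_k(\partial_kF-\partial_{k+1}F)\,dL_k$ to
It\^o's formula. For symmetric $F$ this vanishes, so that
$EF(u\xi)=F(0)+\int_0^uE\cL F(s\xi)\,ds$. Differentiating at $u=1$ gives
\eqref{mean}. In the second case the contribution is nonnegative. For
$c>1$, Lemma~\ref{basic} gives
$Q_{ch}F(x)=EF(cZ^{x/c}(h))\le EF(cZ^x(h))$. Therefore
\[
\int_h^{ch}Q_u\cL F(x)\,du\le E\bigl[F(cZ^x(h))-F(Z^x(h))\bigr].
\]
Divide by $c-1$ and let $c\downarrow1$.
\end{pf}

Inequality \eqref{BC} bounds a conditional expectation of $\cL F(\xi)$.
The next lemma lets us remove the conditioning. Its right-hand side
involves only the coordinates on which $H$ depends, which is why our
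estimates will be free of $n$.

\begin{lemma}\label{variance}
Let $G,H\in C^1(\W)$ satisfy $|\partial_kG|\le\partial_kH\le\ell$ for all
$k$. For $0<h\le1$,
\[
E\bigl(G(\xi)-E[G(\xi)\mid\cF_{1-h}]\bigr)^2
\le\sigma_+^2\,h\,\ell\,E\,\cD H(\xi).
\]
\end{lemma}

\begin{pf}
Let $Z=Z^0$, $G_u=Q_{1-u}G$ and $H_u=Q_{1-u}H$. These functions are
jointly continuous and space-time harmonic. In the interior of $\W$ the
operator $\cL$ is elliptic with smooth coefficients. So on small
space-time cylinders there, $G_u$ and $H_u$ agree with classical
solutions of the backward equation, and they are smooth for $u<1$.

The functions $H\pm G$ are increasing, and $H$ is $\ell$-Lipschitz. The
same holds for $H_u\pm G_u$ and $H_u$, which means that
$|\partial_kG_u|\le\partial_kH_u\le\ell$. The Brownian martingale
$G_u(Z(u))$ has an absolutely continuous bracket. At almost every time
$Z(u)$ is an interior point, and the density of the bracket is then
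\[
\sum_k\sigma_k^2Z_k(u)\bigl(\partial_kG_u(Z(u))\bigr)^2
\le\sigma_+^2\ell\,\cD H_u(Z(u)).
\]
Since $cZ(u)$ has the law of $Z(cu)$, the Markov property gives
$EH_u(cZ(u))=EH((cu+1-u)\xi)$. Differentiating at $c=1$, by dominated
convergence, we get $E\cD H_u(Z(u))=uE\cD H(\xi)$. It remains to
integrate over $u\in[1-h,1]$.
\end{pf}

\subsection{The time change}

We pass from $Z$ to the market as in \cite{FK,Pal}. Define the clock
$T(u)=\int_0^uds/\zeta(s)$, and let $\pi^\circ$ be the law of
$\xi/|\xi|$.

\begin{lemma}\label{clock}
Assume \eqref{standing}.
\begin{itemize}
\item[(a)] If $q\ge1$ and $\lambda>q\sigma_+^2/2$, then
$(E|\xi|^{-q})^{1/q}\le(\lambda-q\sigma_+^2/2)^{-1}$.
\item[(b)] For $x\ne0$, $X=Z^x\circ T^{-1}$ is the unique-in-law solution
of \eqref{model} from $x$. The weights form a strong Markov process, and
$\varsigma_u=T(u)$. If $|x|=1$, then
$ET(u)\le\log(1+\lambda u)/(\lambda-\sigma_+^2/2)$.
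\item[(c)] The law $\pi$ defined by
$\pi(f)=E[f(\xi/|\xi|)\,|\xi|^{-1}]/E|\xi|^{-1}$ is invariant for $\mu$.
\end{itemize}
\end{lemma}

\begin{pf}
(a) For $q>1$ and $\delta>0$, apply \eqref{mean} to
$(|z|+\delta)^{1-q}$. This gives
\[
(\lambda-q\sigma_+^2/2)\,E(|\xi|+\delta)^{-q}\le E(|\xi|+\delta)^{1-q}.
\]
Use Jensen's inequality on the right, and let $\delta\downarrow0$. The
case $q=1$ follows in the limit.

(b) Measured in the clock $T$, the process $\log\zeta$ has drift in
$[\lambda-\sigma_+^2/2,\lambda]$ and variance rate at most $\sigma_+^2$.
So it has a finite limit if the clock converges, and it tends to
$+\infty$ if the clock diverges. Hence $\zeta$ never vanishes. Moreover
$T(\infty)=\infty$, since otherwise $\zeta$ would have a finite limit and
the clock would diverge after all. Changing time turns \eqref{Z} into
\eqref{model} and back, with $T^{-1}(t)=\int_0^tS$. The weights are
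strong Markov by scaling. If $|x|=1$, localization and Jensen's
inequality give $(\lambda-\sigma_+^2/2)ET(u)\le\log(1+\lambda u)$.

(c) The Markov process $U(s)=e^{-s}Z^0(e^s)$ is stationary. Given
$U(0)=x$, $U(s)$ has the law of $e^{-s}Z^x(e^s-1)$, which converges to
that of $\xi$ by Lemma~\ref{basic}(b). So $U$ is ergodic. In the variable
$s$, the clock is $\int ds/|U(s)|$. By the ergodic theorem,
$t^{-1}\int_0^t\pi^\circ P_{t'}f\,dt'\to\pi(f)$ for every bounded
measurable $f$. Hence $\pi$ is invariant.
\end{pf}

Under $\mathrm H(A,\tau)$ we may take $q=1+A^{-2}$ in (a). Since
$E|\xi|^{-1}\ge1/\lambda$, H\"older's inequality gives
\begin{equation}\label{holder}
\pi(\mathcal E)\le C\,\pi^\circ(\mathcal E)^{c}
\end{equation}
for all events $\mathcal E$, with $C,c>0$ depending only on $A$.

\section{The capital distribution curve}\label{sec:curve}

Assume $\mathrm H(A,\tau)$ throughout this section. The constants $C$ and
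$c$, and the meaning of ``large'', depend only on $A$ and $\tau$. A bound
$Ck^{-\eps}$ on a probability needs proof only for large $k$. By
\eqref{H}, both $b_k$ and $\sum_{j\le k}\sigma_j^2$ are at most
$Ck^\tau$. We fix
\[
\eps_1=\tau^2/8,\qquad\eps_2=\eps_1/8,\qquad\eps_3=\eps_2/32 .
\]

Let $y_j=-\log\xi_j$, so that $y_1<\cdots<y_n$, and let
$N(y)=\#\{j:y_j\le y\}$. For $J\le n$, define the signed measure
\[
\rho_J(dy)=b_{(N(y)\wedge J)+1}\,dy
-\frac12\sum_{j\le J}\sigma_j^2\,\delta_{y_j}(dy).
\]
One may think of $\rho_n$ as the net flow of capital at level $e^{-y}$.
Its first term is what the drifts supply below that level, and its second
term is what diffuses upward through it. For $i\le j\le J$,
\[
\rho_J((y_i,y_j])=V_j-V_i,\qquad\text{where}\quad
V_j=\sum_{q=2}^j\Bigl(b_q(y_q-y_{q-1})-\frac{\sigma_q^2}{2}\Bigr).
\]
Proposition~\ref{curve} will follow once we show that $V$ varies by much
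less than $k^\tau$ over the ranks between $k/2$ and $k$.

We smooth $\rho_J$ as follows. For $\kappa\ge4$, let
\[
\theta(x)=\frac1{1+e^{-\kappa x}},\qquad
\psi(x)=e^{-x}\theta'(x)
=\kappa\,\theta(x)^{1-1/\kappa}(1-\theta(x))^{1+1/\kappa}.
\]
Elementary calculation gives, for $i=0,1,2$,
\begin{equation}\label{kernel}
|\psi^{(i)}(x)|\le C\kappa^{i+1}e^{-(\kappa-1)|x|},\qquad
\int_{-\infty}^x\psi\le2\theta(x)^{1-1/\kappa},\qquad
c_\kappa:=\int\psi\in[1,2].
\end{equation}
Set
\[
r_J(y)=(\psi*\rho_J)(y)=c_\kappa b_{J+1}
+\sum_{j\le J}\Bigl(a_j\int_{y-y_j}^\infty\psi
-\frac{\sigma_j^2}{2}\psi(y-y_j)\Bigr).
\]
The smoothed count $M_J(y)=\sum_{j\le J}\theta(y+\log\xi_j)$ is, for
fixed $y$, an increasing test function of $\xi$ to which \eqref{BC}
applies. With primes denoting derivatives in $y$,
\begin{equation}\label{gen}
\cD M_J=M_J',\qquad
e^{-y}\cL M_J=\sum_{j\le J}g_j(y-y_j)=-r_J'(y),\qquad
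g_j:=a_j\psi+\frac{\sigma_j^2}{2}\psi' .
\end{equation}

\begin{lemma}\label{flux}
For $J<n$ and $\kappa\ge4$, there is a random variable $R_J\ge0$ with
$ER_J\le C\kappa^3J^{\tau-\eps_1}$ such that $r_J\ge-R_J$ everywhere, and
\[
r_J(y)\le r_J(y')+R_J\qquad\text{whenever }y\le y'\le y+J^{\eps_1}.
\]
\end{lemma}

\begin{pf}
Let $m=J^{1-\tau/4}$, $K=J^{1-3\tau/4}$ and $h=\min(1,Ke^{-y})$. Write
$E_y$ for conditional expectation given $\cF_{1-h}$. Split the sum in
\eqref{gen} as $-r_J'(y)=G_y^\circ+G_y$, where $G_y^\circ$ contains the
terms with $j\le m$. By \eqref{BC},
\[
E_y[-r_J'(y)]\le(K^{-1}+e^{-y})\,E_yM_J'(y).
\]
Therefore $-r_J'\le\alpha+\beta$, where
\[
\alpha(y)=(K^{-1}+e^{-y})E_yM_J'(y)+|G_y^\circ|+E_y|G_y^\circ|,\qquad
\beta(y)=G_y-E_yG_y .
\]
We have $\int M_J'=J$, $\int e^{-y}M_J'\,dy\le2|\xi|$ and
$\int|g_j|\le C\kappa j^{\tau-1}$. Hence
\[
E\int\alpha\le J/K+2\lambda+C\kappa m^\tau\le C\kappa J^{\tau-2\eps_1}.
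\]

To bound $\beta$, apply Lemma~\ref{variance} to $G_y$ and
\[
H_y(z)=\sum_{m<j\le J}\int_{-\infty}^{y+\log z_j}|g_j'(x)|\,dx .
\]
For $m<j\le J$ and $x=y+\log z_j$, \eqref{kernel} gives
$|\partial_jG_y|=\partial_jH_y=e^{y-x}|g_j'(x)|\le\ell$, with
$\ell=C\kappa^3m^{\tau-1}e^y$. Thus
$h\ell\le C\kappa^3Km^{\tau-1}\le C\kappa^3J^{\tau/2}$. Also
$\int\cD H_y\,dy\le\sum_{j\le J}\int|g_j'|\le C\kappa^2J^\tau$. We
conclude that
\[
E\int\beta^2\le C\kappa^5J^{3\tau/2}.
\]

Let $U=\int\alpha+(\int\beta^2)^{1/2}$ and $w=J^{\eps_1}$. Then
$EU\le C\kappa^3J^{\tau-2\eps_1}$. By the Cauchy--Schwarz inequality,
$r_J(y)\le r_J(y')+\sqrt w\,U$ for $y\le y'\le y+w$. The negative part of
$\rho_J$ has mass at most $CJ^\tau$, so $\int r_J^-\le CJ^\tau$. Every
interval $[y'-w,y']$ therefore contains a point where
$r_J\ge-CJ^\tau/w$. Both claims hold with $R_J=\sqrt w\,U+CJ^\tau/w$.
\end{pf}

\begin{lemma}\label{unsmooth}
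Let $J<n$ and $\eta=\kappa^{-1/2}$. For every bounded interval $I$,
\[
-(|I|+1)R_J-C\eta J^\tau\le\rho_J(I)\le|I|\sup_Ir_J^++C\eta J^\tau .
\]
\end{lemma}

\begin{pf}
Let $\chi$ have density $\psi/c_\kappa$. Then $E|\chi|\le C/\kappa$, and
so $P(|\chi|\ge\eta)\le C\eta$. For an interval $I'$, put
$\varphi(x)=P(x+\chi\in I')$, so that
$\int\varphi\,d\rho_J=c_\kappa^{-1}\int_{I'}r_J$. If $I'$ is $I$ enlarged
by $\eta$ at both ends, then $\varphi\ge1_I-C\eta$. If $I'$ is $I$
shortened by $\eta$ at both ends, and possibly empty, then
$\varphi\le1_I+C\eta$. In both cases $\int|\varphi-1_I|\,dx\le C\eta$.
The positive part of $\rho_J$ has density at most $CJ^\tau$, and its
negative part has mass at most $CJ^\tau$. The first choice of $I'$ now
gives the lower bound, and the second gives the upper bound.
\end{pf}

\begin{lemma}\label{lower}
For $2\le k\le n$, with probability at least $1-Ck^{-\eps_2}$,
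\begin{equation}\label{low}
V_j-V_i\ge-Ck^{\tau-\eps_2}\qquad
\text{for all }\lfloor k/2\rfloor\le i\le j\le k .
\end{equation}
For $j\le n$, with probability at least $1-Cj^{-\eps_2}$,
\begin{equation}\label{spread}
y_l-y_j\ge c\log(l/j)\qquad\text{for all }l\text{ with }2j\le l\le n .
\end{equation}
\end{lemma}

\begin{pf}
Take $J=k-1$ and $\kappa=k^{2\eps_2}$. Then $ER_J\le Ck^{\tau-2\eps_2}$,
so $R_J\le k^{\tau-\eps_2}$ with the required probability. The bound
\[
V_j-V_i\ge A^{-1}(k/2)^\tau(y_j-y_i)-Ck^\tau
\]
proves \eqref{low} when $y_j-y_i$ exceeds a constant. Otherwise, for
$j<k$, we use Lemma~\ref{unsmooth}. The last rank is covered by
$V_k-V_{k-1}\ge-A$.

For large even $k$, \eqref{low} implies
\[
Ck^\tau(y_k-y_{k/2})\ge\frac12\sum_{k/2<q\le k}\sigma_q^2
-Ck^{\tau-\eps_2}\ge ck^\tau .
\]
A union bound over $k=2j,4j,\ldots$ gives \eqref{spread}.
\end{pf}

For the opposite bound we use \eqref{mean} to find one point, beyond
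rank $k$, at which the flow is small. Lemma~\ref{flux} then carries this
bound back to the ranks between $k/2$ and $k$.

\begin{lemma}\label{upper}
For $2\le k\le n$, with probability at least $1-Ck^{-\eps_3}$,
\[
V_j-V_i\le Ck^{\tau-\eps_3}\qquad
\text{for all }\lfloor k/2\rfloor\le i\le j\le k .
\]
\end{lemma}

\begin{pf}
Let $k$ be large, $J=\lceil k^{1+\eps_3}\rceil$ and
$\kappa=k^{4\eps_3}$. In Steps 1--3 we assume $J<n$.

\emph{Step 1: The mean flow.} Let $\omega(y)=\exp(-M_n(y)/k)$, and let
$\fm=-d\omega$, a measure of mass at most $1$. The function
$F=k(1-\omega(y))$ of $\xi$ is symmetric, and $\cD F\ge0$. It is a
concave function of $M_n(y)$, so \eqref{gen} gives
$e^{-y}\cL F\le-\omega r_n'$. By \eqref{mean},
$E[\omega(y)r_n'(y)]\le0$ for every $y$. Now integrate by parts, using
$r_n(-\infty)=c_\kappa\lambda$ and $r_n(+\infty)=0$:
\begin{equation}\label{meanflux}
E\int r_n\,d\fm\le2\lambda .
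\end{equation}

\emph{Step 2: Removing the ranks beyond $J$.} Write
$\theta_l(y)=\theta(y-y_l)$. We claim that
\begin{equation}\label{deep}
E\int\theta_l^{1-1/\kappa}\,d\fm\le Ck\,l^{-1-8\eps_3},\qquad J\le l\le n .
\end{equation}
Let $j=\lceil\sqrt{kl}\,\rceil$. Both $j/k$ and $2l/j$ are at least
$l^{\eps_3/4}$. Suppose that \eqref{spread} holds for this $j$. Then
$\theta_l\le(j/l)^{c\kappa}$ on $(-\infty,y_j]$. Also
$\fm((y_j,\infty))\le e^{-j/2k}$, because $M_n(y_j)\ge j/2$. Since $k$
and $\kappa$ are large, the integral in \eqref{deep} is then at most
$l^{-2}$.

The complementary event has probability at most $Cl^{-\eps_2/2}$. On it
we use $\theta_l\le M_n/l$, which bounds the integral by
\[
(k/l)^{1-1/\kappa}\int_0^\infty s^{1-1/\kappa}e^{-s}\,ds
\le k\,l^{-1+1/\kappa}.
\]
As $1/\kappa\le\eps_2/4=8\eps_3$, this proves \eqref{deep}.

From the definition of $\rho_J$ and from \eqref{kernel},
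\[
r_J-r_n\le CJ^\tau\theta_J^{1-1/\kappa}
+C\kappa\sum_{l>J}l^{\tau-1}\theta_l^{1-1/\kappa}.
\]
Hence
$E\int(r_J-r_n)\,d\fm\le C\kappa kJ^{\tau-1-8\eps_3}\le Ck^{\tau-4\eps_3}$.
Lemma~\ref{flux} gives $ER_J\le Ck^{\tau-4\eps_3}$ and
$r_J^+\le r_J+R_J$. Together with \eqref{meanflux}, this shows that, with
probability at least $1-Ck^{-\eps_3}$,
\begin{equation}\label{good}
R_J+\int r_J^+\,d\fm\le k^{\tau-\eps_3}.
\end{equation}

\emph{Step 3: A point of small flow.} Suppose that \eqref{good} holds,
and that \eqref{spread} holds with $j=k$. Then
\[
M_n(y_k)\le2k+\sum_{l>2k}(k/l)^{c\kappa}\le3k .
\]
Since $n>4k$, the set $\{3k\le M_n\le4k\}$ has $\fm$-measure
$e^{-3}-e^{-4}$. It therefore contains a point $y_*$ with
$r_J(y_*)\le Ck^{\tau-\eps_3}$. This point satisfies $y_*\ge y_k$ and
$N(y_*)\le2M_n(y_*)\le8k$.

Fix a constant $w_0\ge1$. As $\eta J^\tau\le Ck^{\tau-\eps_3}$,
Lemmas~\ref{flux} and~\ref{unsmooth} give
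\begin{equation}\label{window}
\rho_J(I)\le Cw_0k^{\tau-\eps_3}\qquad
\text{for all intervals }I\subset(y_*-w_0,y_*].
\end{equation}
If we had $y_{\lfloor k/2\rfloor}\le y_*-w_0$, then
\[
\rho_J((y_*-w_0,y_*])\ge A^{-1}(k/2)^\tau w_0-Ck^\tau .
\]
Choose $w_0$ so that the right-hand side exceeds $k^\tau$. For large $k$
this contradicts \eqref{window}. So \eqref{window} applies to every
interval $(y_i,y_j]$ in the statement, and the lemma holds when $J<n$.

\emph{Step 4: The case $J\ge n$.} For $\delta>0$, put
$\bar z_j=(z_j+\delta)/(|z|+n\delta)$ and
$F(z)=\sum_j(z_j+\delta)\log\bar z_j$. Then $\partial_jF=\log\bar z_j$
and $z_j\partial_j^2F\le1$. Summing by parts,
\[
\cL F\le\frac12\sum_j\sigma_j^2
-\sum_{q\ge2}b_q\log\frac{\bar z_{q-1}}{\bar z_q},\qquad
\cD F\ge F\ge-(|z|+n\delta)\log n .
\]
Apply \eqref{mean} and let $\delta\downarrow0$. Fatou's lemma gives
$EV_n\le C\log n$.

Let $\Omega=\max_{i\le j}(V_i-V_j)$, which is always at most $Cn^\tau$.
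Apply \eqref{low} at the ranks $n,\lfloor n/2\rfloor,\ldots$ down to
$\sqrt n$. The remaining ranks contribute at most $Cn^{\tau/2}$. So
$\Omega\le Cn^{\tau-\eps_2}$ outside an event of probability
$Cn^{-\eps_2/2}$, and $E\Omega\le Cn^{\tau-16\eps_3}$. For all $i\le j$
we have $V_j-V_i\le V_n+2\Omega$. The right-hand side is nonnegative.
Since $n\le J$, its mean is at most $Ck^{\tau-15\eps_3}$. Markov's
inequality finishes the proof.
\end{pf}

\begin{pf}[Proof of Proposition~\ref{curve}]
Let $e_j=\log(p_j/\xi_j)$, so that $e_q-e_{q-1}=(V_q-V_{q-1})/b_q$. On
the ranks from $\lfloor k/2\rfloor$ to $k$ we have $1/b_q\le Ck^{-\tau}$.
The total variation of $1/b_q$ there is
\[
\sum_{\lfloor k/2\rfloor\le q<k}\frac{|a_q|}{b_qb_{q+1}}\le Ck^{-\tau}.
\]
Sum by parts and use Lemmas~\ref{lower} and~\ref{upper}. Outside an event
of probability $Ck^{-\eps_3}$, the sequence $e$ varies by at most
$Ck^{-\eps_3}$ on these ranks. Apply this at the ranks $2k,4k,\ldots$
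below $n$, and at $n$. The errors and the probabilities both add up
geometrically, which proves \eqref{main} for $\pi^\circ$. By
\eqref{holder}, it holds for $\pi$ with a smaller $\eps$.
\end{pf}

\subsection{Weights in a large market}

\begin{pf}[Proof of Proposition~\ref{phase}]
The condition $\mu_ip_j\le\exp(Ck^{-\eps})\mu_jp_i$, for $k\le i,j\le l$,
defines a closed set. Let $n\to\infty$ and then $l\to\infty$ in
\eqref{main}. With $\pi_\infty$-probability at least $1-Ck^{-\eps}$, the
condition holds for all $i,j\ge k$. By the Borel--Cantelli lemma along
powers of $2$, almost surely one of two things happens: either $\mu_k=0$
for some $k$, or $\mu_k/p_k$ has a limit in $(0,\infty)$. Since
$\sum_k\mu_k\le1$, this proves (b).

Now let $\sum_kp_k<\infty$. Outside the event in \eqref{main},
$\sum_{j\ge l}\mu_j\le Cp_k^{-1}\sum_{j\ge l}p_j$ for $l\ge k$. So the
$\pi_n$ are tight in $\ell^1$, and $\sum_k\mu_k=1$ under $\pi_\infty$.

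It remains to exclude $\mu_k=0$. Take $\kappa=1$ in the definitions of
$\theta$, $\psi$ and $M=M_n$. Then $\psi=(1-\theta)^2$, and
$F=1-e^{-M(y)}$ is a symmetric test function with
\[
e^{-y}\cL F=e^{-M}\sum_j
\Bigl(a_j\psi+\frac{\sigma_j^2}{2}(\psi'-\psi\theta')\Bigr)(y-y_j),
\qquad \cD F=e^{-M}M' .
\]
Here $\psi'-\psi\theta'\ge-3\theta'$. The numbers $\psi_j=\psi(y-y_j)$
increase with $j$. Setting $\psi_0=0$, we get
\[
\sum_ja_j\psi_j=\sum_jb_j(\psi_j-\psi_{j-1})\ge A^{-1}\psi_n
\ge A^{-1}(1-M/n)^2 .
\]
So \eqref{mean} gives $E[e^{-M}(1-M/n)^2]\le CE[e^{-M}M']$ for $y\ge0$.
The left-hand side decreases in $y$, and the right-hand side has integral
at most $C$. The left-hand side is therefore at most $C/y$. If
$\sum_{j\ge k}\xi_j\le e^{-y}$, then $M(y)\le k$. Hence, for $n\ge2k$,
\[
P\Bigl(\sum_{j\ge k}\xi_j\le e^{-y}\Bigr)\le Ce^k/y .
\]
Using $E|\xi|\le A$ and \eqref{holder}, we see that
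$\pi_n(\sum_{j\ge k}\mu_j<\delta)\to0$ as $\delta\downarrow0$, uniformly
in $n\ge2k$. By tightness in $\ell^1$, $\mu_k>0$ almost surely under
$\pi_\infty$.
\end{pf}

\section{Convergence of the market weights}\label{sec:conv}

We first make two copies of $Z$ meet. The coupling is modeled on the
additivity of Bessel-square processes \cite{SW}.

\begin{lemma}\label{coalesce}
For $x\in\W$ and $u>0$,
$\|\mathrm{Law}\,Z^x(u)-\mathrm{Law}(u\xi)\|_{\mathrm{TV}}
\le2|x|/(\sigma_-^2u)$.
\end{lemma}

\begin{pf}
Consider a pair $(Z,\tilde Z)$ of systems \eqref{Z}, started from
$(x,0)$, in which the noise of $Z_k$ is
\[
\sigma_k\Bigl(\sqrt{Z_k\wedge\tilde Z_k}\,dB_k
+\sqrt{(Z_k-\tilde Z_k)^+}\,dB_k'\Bigr).
\]
The noise of $\tilde Z_k$ is obtained by exchanging $Z$ and $\tilde Z$,
and $B'$ is a Brownian motion independent of $B$. The coefficients are
continuous, so a weak solution exists as in Lemma~\ref{basic}. Each
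component is a weak solution of \eqref{Z}, and
$d\langle Z_k-\tilde Z_k\rangle=\sigma_k^2|Z_k-\tilde Z_k|\,ds$.

By Lemma~\ref{basic}(b), $Z\ge\tilde Z$. So
$\Delta=|Z-\tilde Z|=|Z|-|\tilde Z|$ is a martingale, with
$d\langle\Delta\rangle\ge\sigma_-^2\Delta\,ds$. For $\delta>0$, It\^o's
formula shows that $\exp(-2\Delta(s)/\sigma_-^2(u+\delta-s))$ is a
bounded submartingale on $[0,u]$. Letting $\delta\downarrow0$, we obtain
$P(\Delta(u)=0)\ge\exp(-2|x|/\sigma_-^2u)$.
\end{pf}

\begin{pf}[Proof of Proposition~\ref{stability}(b)]
We have $\mu(\varsigma_u)=Z^x(u)/|Z^x(u)|$, with $|x|=S(0)$. So the first
bound is Lemma~\ref{coalesce}. For the second, note that
\[
\bigl|z/|z|-z'/|z'|\bigr|\le2\min\bigl(1,|z-z'|/|z|\bigr)
\le2\sqrt{|z-z'|/|z|}.
\]
Take $z=Z^0(u)$ and $z'=Z^x(u)$, and use the Cauchy--Schwarz inequality
with Lemmas~\ref{basic}(b) and~\ref{clock}(a). The statement about
$\pi^\circ$ was shown in the proof of Proposition~\ref{curve}.
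\end{pf}

Two copies of $Z$ that meet will in general show different readings of
the clock $T$. To treat fixed times, we must also match the clocks. We do
this by perturbing the largest stock.

\begin{pf}[Proof of Proposition~\ref{stability}(a)]
Fix $c_1>0$ with $P(\xi_1\ge c_1|\xi|)\ge1/2$. The constants below depend
only on upper bounds for
\[
\lambda,\quad b_2,\quad\sigma_+,\quad1/\sigma_-,\quad
1/(\lambda-\sigma_+^2/2),\quad1/c_1 .
\]
One can always take $c_1=1/n$. Suppose that $\mathrm H(A,1)$ holds and
$\sum p_k\le A$. Fix $k$ with $Ck^{-\eps}\le1/2$ in \eqref{main} for
$\pi^\circ$. If $k\le n$, then $|\xi|\le(k+2A/p_k)\xi_1$ with probability
at least $1/2$. If $k>n$, then $|\xi|\le k\xi_1$. So in this case all six
quantities are bounded in terms of $A$.

Let $u_0=16/\sigma_-^2$. By Lemmas~\ref{coalesce} and~\ref{clock}(b),
there is $t_0$ such that, whenever $|x|=1$,
\begin{equation}\label{start}
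\|\mathrm{Law}\,Z^x(u_0)-\mathrm{Law}(u_0\xi)\|_{\mathrm{TV}}\le1/8,
\qquad P(T(u_0)>t_0)\le1/8 .
\end{equation}

\emph{Step 1: The largest stock separates.} By \eqref{start}, $\mu_1$
reaches $[c_1,1]$ by time $t_0$ with probability at least $1/4$. By
It\^o's formula, $\mu_1$ is the sum of a nondecreasing process, a process
with bounded drift, and a martingale with variance rate at least
$\sigma_-^2\mu_1(1-\mu_1)$. So, for a large constant $K$,
$e^{K\mu_1(t)}-t$ is a submartingale while $\mu_1\in(c_1/2,0.9)$.

Start from $\mu_1\in[c_1,0.9)$. The exit time from this interval has mean
at most $e^K$, and the exit is at $0.9$ with probability at least
$e^{-K}(e^{Kc_1}-e^{Kc_1/2})$. Hence, from any state, $\mu_1$ reaches
$[0.9,1]$ by a fixed time $t_1$ with probability at least $c$.

\emph{Step 2: Small shifts of time.} We claim that there are
$t_2,\delta,c_2>0$ such that $P_t(x,\cdot)$ and $P_{t+d}(x,\cdot)$ have
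overlap at least $c_2$, for all $x$, all $t\ge t_2$ and all
$d\in[0,\delta]$. By Step 1 and the strong Markov property, we may assume
$|x|=1$ and $x_1\ge0.9$.

Let $v=1/(10\max(b_2,1))$. Let $Z'$ solve \eqref{Z} for the ranks
$2,\ldots,n$ alone, from $(x_2,\ldots,x_n)$. By Doob's inequality,
$|Z'|\le0.4$ on $[0,v]$ with probability at least $1/2$. Let $Y$,
independent of $Z'$, solve
\[
dY=\frac{\sigma_1}{2}\,dB_1+\frac{4a_1-\sigma_1^2}{8Y}\,du,
\qquad Y(0)=\sqrt{x_1}.
\]
As long as $0.7\le Y\le1.3$ and $|Z'|\le0.4$, the first two ranks do not
collide, so $Z^x=(Y^2,Z')$. On paths that stay in $[0.7,1.3]$ up to time
$v$, the law of $Y$ has density at least $c$ with respect to the law of
$\sqrt{x_1}+\sigma_1B_1/2$. This follows from Girsanov's theorem, after
It\^o's formula for $\log Y$ removes the stochastic integral. At the cost
of this factor, we may take $Y$ to be that Brownian motion.

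Write $Y(u)=Y^\circ(u)+\mathcal N\,u(v-u)/v^2$, where $\mathcal N$ is the
Gaussian coordinate along this Cameron--Martin direction and $Y^\circ$ is
independent of $\mathcal N$. With probability at least $c$, we have
$0.8\le Y^\circ\le1.2$ and $|Z'|\le0.4$ on $[0,v]$. Fix such paths, and
let $\mathcal N$ vary in $[-0.1,0.1]$. The endpoint $Z^x(v)$ does not
change. The clock
\[
T(v)=\int_0^v\frac{du}{Y(u)^2+|Z'(u)|}\le3v
\]
is a smooth function of $\mathcal N$, with derivative in $[-C,-c]$.

Consequently there are $\delta>0$ and a measure $\Gamma(dw,ds)$ of mass
at least $c$ with the following property: the law of
$(\mu(T(v)),T(v))$ dominates the $\Gamma$-mixture of the measures
$\delta_w\otimes\mathrm{Leb}|_{[s,s+2\delta]}$, where $s+2\delta\le3v$.
Apply the Markov property at $T(v)$. For $t\ge3v$ and $d\le\delta$, both
$P_t(x,\cdot)$ and $P_{t+d}(x,\cdot)$ dominate
\[
\int\Gamma(dw,ds)\int_s^{s+\delta}P_{t-s'}(w,\cdot)\,ds' .
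\]
This measure has mass at least $c\delta$, which proves the claim.

\emph{Step 3: Doeblin's condition.} Let $m=\lceil t_0/\delta\rceil$, and
use Step 2 in $m$ successive periods. It follows that $P_t(w,\cdot)$ and
$P_{t'}(w,\cdot)$ have overlap at least $c_2^m$ whenever $t,t'\ge mt_2$
and $|t-t'|\le t_0$.

Take two initial weight vectors $x$ and $x'$. By \eqref{start}, we can
couple $Z^x$ and $Z^{x'}$ so that, with probability at least $1/2$, they
agree at $u_0$ and both clocks are then at most $t_0$. By the Markov
property at $u_0$, the laws $P_t(x,\cdot)$ and $P_t(x',\cdot)$ have
overlap at least $c_2^m/2$ at $t=t_0+mt_2$. So this $P_t$ contracts total
variation by the factor $1-c_2^m/2$. The law $\pi$ of
Lemma~\ref{clock}(c) is therefore the only invariant law, and the stated
bound follows.
\end{pf}

\end{document}
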